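\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Catalecticant varieties of ternary forms]{On irreducibility of the catalecticant varieties of ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
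The forms whose catalecticant matrix of a given format has rank at most $r$ make up a determinantal scheme. For binary forms this scheme is always integral. For ternary forms both irreducible and reducible examples are known.

We decide, for every degree, every format and every rank, whether the catalecticant variety of ternary forms is irreducible. The answer involves a parity condition in odd degree and a threshold of order $d^{2/3}$ in even degree $d$. We also compute the dimension for all non-square formats, and we show that generically non-reduced components occur already in three variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We work over an algebraically closed field $k$ of characteristic zero. Put $A=k[x,y,z]$ and $n_j=\dim A_j=\binom{j+2}{2}$. By a ternary form of degree $d$ we mean an element $F$ of the dual space $A_d^*$. If $d=u+v$ then $F$ defines a bilinear map
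\[
A_u\times A_v\to k:\ (f,g)\mapsto F(fg),
\]
whose matrix is a \emph{catalecticant} of $F$. The minors of size $r+1$ of this matrix define a closed subscheme $V_r=V_r(u,v)$ of $A_d^*$. We always assume
\[
1\le u\le v,\qquad 1\le r<n_u,
\]
and we call $c=n_u-r$ the \emph{corank}.

For $p\in k^3$ let $p^d\in A_d^*$ be evaluation at $p$. The closure $\Sigma_r$ of the set of sums $p_1^d+\cdots+p_r^d$ is the cone over a secant variety of the Veronese surface, and $\Sigma_r\subset V_r$. This is the classical reason for studying catalecticants.

In two variables the minors generate a prime ideal, and the quotient is Cohen--Macaulay \cite{Ei,GP}. What remains of this in more variables (the dimension of $V_r$, its irreducibility, its reducedness) is one of the problems studied by Iarrobino and Kanev \cite{IK} and by Geramita \cite{Ge}. In three variables $V_r$ is a union of strata $\Gor(T)$, indexed by Hilbert functions of Gorenstein algebras. Diesel \cite{Di} proved that the strata are irreducible and Kleppe \cite{Kl} that they are smooth. The difficulty is to know which of them lie in the closure of another one.

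The following was known about $V_r$ itself. One has $V_r=\Sigma_r$ as sets if $r\le u$ \cite{BB}, and for $r\le 2\le u$ this holds for the ideals as well \cite{Ka,Ra}. Blekherman and Sinn \cite{BS} showed that the square catalecticants of corank at least four form an irreducible variety. Reducible examples are discussed in \cite{Di,IK}, and the dimension of $V_r(u,u)$ is the subject of \cite{CJ,Di}.

To state the general answer let $c_0(u)$ be the least integer $c$ for which there is an $m\ge1$ with
\begin{equation}\label{star}
n_m\le c\qquad\text{and}\qquad m(2u+3)+1\le \tfrac12 n_m(2c+1-n_m).
\end{equation}
Such an $m$ then exists for all $c\ge c_0(u)$. Taking $m=1$ gives $c_0(u)\le\lceil (2u+7)/3\rceil$. For large $u$ the best choice is $m\sim 2u^{1/3}$, and $c_0(u)\sim 3u^{2/3}$.

\begin{theorem}\label{main}
The variety $V_r(u,v)$ is irreducible in the following cases and in no others.
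\begin{enumerate}
\item $v\ge u+2$, and $r\le u$ or $c=1$.
\item $v=u+1$, and $r\le 2u$, or $c\le 2$, or $c\in\{3,4\}$ with $u+c$ odd.
\item $v=u$, and $r\le 3u-3$ or $c<c_0(u)$.
\end{enumerate}
\end{theorem}

\begin{example}
The reducible ranks need not form an interval. For forms of degree $11$ the variety $V_r(5,6)$ is reducible for $r=16$ and $r=18$, and irreducible for $r=17$. More values are listed in Appendix \ref{table}.
\end{example}

Below the threshold in (3) we can also control the ideal.

\begin{proposition}\label{prime}
If $u\ge4$ and $c<c_0(u)$ then the minors defining $V_r(u,u)$ generate a prime ideal of height $\binom{c+1}{2}$ with Cohen--Macaulay quotient.
\end{proposition}

The second theorem gives the dimension for all non-square formats. Put
\[
\psi(s)=\tfrac12 s(3s+2v-4u-3),
\]
and let $K$ be the largest integer in $[0,u]$ such that $c\le n_{u-K}$.

\begin{theorem}\label{dimension}
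\begin{enumerate}
\item If $v\ge u+2$ then $\dim V_r=3r+\max(0,\psi(K))$.
\item If $v=u+1$ then $\dim V_r-3r$ is the largest of $0$, $\psi(K)$ and the numbers
\[
\binom{s}{2}-ms-j\max(m-1,0),
\]
where $m\ge0$ is such that $j=c-n_m$ and $s=u-m-j$ are non-negative.
\end{enumerate}
\end{theorem}

Since the strata are smooth one might hope that $V_r$ is at least generically reduced. This fails for every format with $u\ge12$.

\begin{theorem}\label{nonreduced}
Let $\alpha,\beta$ be integers with $\alpha+\beta=u+3$ and $\alpha+3\le\beta\le\min(u-1,v-3)$. Put $r=\alpha\beta$ if $u<v$ and $r=\alpha\beta-1$ if $u=v$. Then $V_r(u,v)$ has a generically non-reduced irreducible component.
\end{theorem}

\begin{example}
For $u\ge12$ one may take $(\alpha,\beta)=(6,u-3)$. The example of lowest degree is $V_{28}(8,10)$, and the first square one is $V_{53}(12,12)$.
\end{example}

\begin{remark}
In the reducible cases we do not list all components, and we do not determine exactly when $V_r$ is reduced.
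\end{remark}

\section{Outline of the proof of the main theorem}

\subsection{The strata}\label{strata}
For $F\ne0$ let $I=\Ann(F)$ be the ideal with $I_j=\{f\in A_j\mid F(fA_{d-j})=0\}$. Then $A/I$ is an Artinian Gorenstein algebra, and it determines $F$ up to a scalar. Its Hilbert function $T$ satisfies $T_j=T_{d-j}$, and $T_u$ is the rank of the catalecticant. The forms with a given $T$ make up a locally closed set $\Gor(T)\subset A_d^*$. We write
\[
h=\lfloor d/2\rfloor,\qquad s_j=T_j-T_{j-1},\qquad e_j=s_{j-1}-s_j ,
\]
so that $s_{d+1-j}=-s_j$. We also put $\varphi_j=j+1-s_j$ for $0\le j\le h$, and $\varphi_j=0$ for $j<0$.

We use the following published results.

\begin{itemize}
\item[(G1)] \cite{St} The sequences $(s_0,\dots,s_h)$ which occur are those for which there is a $\sigma\ge1$ with $s_j=j+1$ for $j<\sigma$ and $s_{\sigma-1}\ge s_\sigma\ge\cdots\ge s_h\ge0$. We take $\sigma$ to be the initial degree of $I$.
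\item[(G2)] \cite{BE} The minimal resolution of $A/I$ has the form
\[
0\to A(-d-3)\to G^\vee\xrightarrow{\Phi}G\to A,
\]
where $G$ is free of odd rank, $G^\vee=G^*(-d-3)$, the map $\Phi$ is alternating, and $G\to A$ is given by the submaximal Pfaffians of $\Phi$. Conversely this complex is exact for any alternating $\Phi$ whose Pfaffians generate an ideal of height three.
\item[(G3)] \cite{Di,Kl} (see also \cite{IK}) $\Gor(T)$ is irreducible, and its dimension equals $\dim (A/I^2)_d$ for each of its points.
\item[(G4)] \cite{KU} (see also \cite{Kl}) The square of $I$ has the resolution
\[
0\to\Lambda^2G^\vee\to (G\otimes G^\vee)/A(-d-3)\to S^2G\to I^2\to0 .
\]
\item[(G5)] \cite{IK}, \cite[\S1]{Ka} If $T_u=r$ then the tangent space of $V_r$ at $F$ is $(I_uI_v)^\perp$.
\end{itemize}

\subsection{Generic Betti numbers}\label{betti}
Write $G=\bigoplus_j A(-j)^{a_j}$ and $G^\vee=\bigoplus_jA(-j)^{b_j}$. Then
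\begin{equation}\label{ab}
b_j=a_{d+3-j},\qquad a_j-b_j=e_j-e_{j-1}\quad(1\le j\le d+2).
\end{equation}
The Betti numbers are constant on a dense open subset of $\Gor(T)$. The alternating matrices of the corresponding shape therefore dominate $\Gor(T)/k^*$, and a general such matrix gives a minimal resolution. Hence no entry off the diagonal has degree zero. In other words (cf.\ \cite{Di}), for general $F\in \Gor(T)$ we have
\begin{equation}\label{generic}
a_jb_j=0\ \text{ if } 2j\ne d+3,\qquad a_j\le1\ \text{ if }2j=d+3 .
\end{equation}
If $d=2h+1$ then $\sum_{j\le h+1}(a_j-b_j)=s_h+1$. As $G$ has odd rank this gives
\begin{equation}\label{parity}
a_{h+2}=b_{h+2}\equiv s_h\pmod 2 .
\end{equation}

\subsection{Partitions}\label{partitions}
Assume $T_u=r$ and put $\lambda_i=\varphi_{u-i}$. By (G1) this identifies the possible sequences $(T_0,\dots,T_u)$ with the partitions $\lambda=(\lambda_0>\lambda_1>\cdots)$ of $c$ into distinct parts such that $\lambda_0\le u+1$. We pad partitions with zeroes and write
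\[
s=s_u=u+1-\lambda_0,\qquad \epsilon_i=\lambda_i-\lambda_{i+1}-1,\qquad \iota(\lambda)=\sum_{i\ge0}\epsilon_i\lambda_{i+2}.
\]
Thus $\epsilon_i=e_{u-i}$ for $i\le u$, and all terms of $\iota(\lambda)$ are non-negative.

We call $\lambda$ \emph{greedy} if $\iota(\lambda)=0$, that is, if all its parts except possibly the last are consecutive integers. For $s\ge0$ there is a unique greedy partition $\lambda^{(s)}$ with $\lambda_0=u+1-s$, provided
\begin{equation}\label{exists}
\lambda_0\le c\le \tfrac12\lambda_0(\lambda_0+1).
\end{equation}
This means $s_{\min}\le s\le K$, where $s_{\min}=\max(0,u+1-c)$. The partition $\lambda^{(s_{\min})}$ corresponds to $T_j=\min(n_j,r)$ for $j\le u$, and these are the largest possible values.

If $v\le u+1$ then $h=u$. So $\lambda$ determines $T$, and we write $\Gor(\lambda)$ for $\Gor(T)$. By semi-continuity $\Gor(\lambda^{(s_{\min})})$ is then open in $V_r$. Its closure will be called the \emph{main component}.

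\subsection{The three cases}
For small $r$ we show $V_r=\Sigma_r$ by finding a Hilbert--Burch matrix inside $\Phi$. For $v\ge u+2$ the remaining cases follow from semi-continuity.

For $v=u+1$ everything depends on the generator of degree $u+2$ in \eqref{parity}. If it is absent, a greedy stratum has the same tangent space as $V_r$ and gives a component. If it is present and $c\in\{3,4\}$, we use it to deform the resolution into the main component.

For $v=u$ and small $c$ the main component has the least dimension that a component can have. Irreducibility then becomes a minimization problem for a quadratic function on partitions.

\section{Dimensions and tangent spaces}

\subsection{Adding a point}
For $0\ne p\in k^3$ let $I_p$ be the ideal of the corresponding point of $\PP^2$.

\begin{lemmas}\label{point}
Let $I=\Ann(F)$ and let $i$ be the least degree such that $I_i\not\subset I_p$. Assume $i\le h$. Then $\Ann(F+p^d)$ contains $I\cap I_p$ and agrees with it in degrees $\le d-i$. The Hilbert function of $F+p^d$ is $T+t^i+\cdots+t^{d-i}$.
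\end{lemmas}

\begin{proof}
The inclusion is clear. Let $f\in \Ann(F+p^d)_j$ with $j\le d-i$, and choose $g\in I_{d-j}$ with $g(p)\ne0$. Then $0=(F+p^d)(fg)=f(p)g(p)$. So $f\in I_p$, and hence $f\in I$. The last claim follows by symmetry of the Hilbert function.
\end{proof}

Letting a general $p$ tend to zero, we see that a form with $T_u<n_u$ is a limit of forms for which $T_u$ is one larger. So the forms with $T_u=r$ are dense in $V_r$, and every component of $V_r$ is the closure of a stratum with $T_u=r$.

\subsection{The dimension of a stratum}
Formulas for $\dim\Gor(T)$ are given in \cite{CV,Kl}. We need one in which the signs of the terms are visible.

\begin{propositions}\label{dimgor}
We have
\[
\dim\Gor(T)=3T_h-\sum_{j\le h}e_j\varphi_{j-2}-s_h\varphi_{h-1}+\mu,
\]
where $\mu=\frac12s_h(s_h-1)$ if $d$ is odd and $\mu=s_hs_{h-1}-\frac12s_h(s_h+3)$ if $d$ is even.
\end{propositions}

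\begin{proof}
Let $P(t)=\sum_j(a_j-b_j)t^j=1-(1-t)^3T(t)-t^{d+3}$. By (G4) the Hilbert series of $I^2$ is $\bigl(\frac12P(t)^2+\frac12P(t^2)+t^{d+3}\bigr)/(1-t)^3$. So by (G3) the dimension is the coefficient of $t^d$ in
\[
T(t)-\tfrac12(1-t)^3T(t)^2+\tfrac12(1+t)^3T(t^2).
\]
The first term contributes $1$. The third contributes $2T_h-\frac12s_h$ for odd $d$ and $2T_h-\frac32s_h$ for even $d$.

Since $s_{d+1-j}=-s_j$, the second term contributes $\frac12\sum_js_j(s_{j+1}-s_{j+2})$. Folding this sum in the middle gives $Q+\frac12s_h^2$ for odd $d$ and $Q-\frac12s_h^2+s_hs_{h-1}$ for even $d$, where
\[
Q=\sum_{j=1}^he_js_{j-2}+s_hs_{h-1}.
\]
Substituting $s_{j-2}=j-1-\varphi_{j-2}$ for $1\le j\le h+1$ we find
\[
Q=T_h-1-\sum_{j\le h}e_j\varphi_{j-2}-s_h\varphi_{h-1}.
\]
Adding up gives the formula.
\end{proof}

\subsection{A tangent condition}

\begin{lemmas}\label{tangent}
Let $F\in\Gor(T)$ with $T_u=r$.
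\begin{enumerate}
\item The tangent space of $V_r$ at $F$ has dimension
\[
\dim\Gor(T)+\dim (I^2)_d/I_uI_v .
\]
In particular, if $I_uI_v=(I^2)_d$ then $V_r$ is smooth at $F$ and $\overline{\Gor(T)}$ is a component of $V_r$.
\item If $v\le u+1$ and $b_j=0$ for $\sigma+3\le j\le u+2$ then $I_uI_v=(I^2)_d$.
\end{enumerate}
\end{lemmas}

\begin{proof}
Part (1) follows from (G3) and (G5).

The space $(I^2)_d$ is spanned by multiples of products of two generators, of degrees $i\le i'$ with $i+i'\le d$. If $v\le u+1$ then $i\le u$. If moreover $i'\le v$ then these multiples lie in $I_uI_v$. Otherwise $j=d+3-i'$ satisfies $b_j\ne0$ and $\sigma+3\le j\le u+2$. This proves (2).
\end{proof}

\subsection{Small ranks}
The next argument is a variant of the construction of annihilating schemes in \cite{Di,IK}.

\begin{propositions}\label{small}
We have $V_r=\Sigma_r$ as sets if $r\le u$, if $v=u+1$ and $r\le 2u$, and if $v=u$ and $r\le3u-3$. In these cases $V_r$ is irreducible.
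\end{propositions}

\begin{proof}
Let $T_u=r$. By (G1) we have $T_h=r$, and one of the following holds:
\begin{itemize}
\item $s_h=0$;
\item $d$ is odd and $s_h=1$;
\item $d$ is even and $1\le s_h\le s_{h-1}\le2$.
\end{itemize}
Indeed $s_u\ge1$ forces $r\ge u+1$, $s_u\ge2$ forces $r\ge2u+1$, and $s_{u-1}\ge3$ forces $T_{u-1}\ge3u-3$. It suffices to show that a general $F\in\Gor(T)$ lies in $\Sigma_r$.

By \eqref{ab}, \eqref{generic} and \eqref{parity} the rank of $G$ is $2n+1$ with $n=s_h+\sum_{j\le h+1}b_j$. We claim that $G^\vee$ has a direct summand
\[
L=\bigoplus_{j\le h+1}A(-j)^{b_j}\oplus A(-h-2)^{s_h}
\]
which is isotropic for $\Phi$. Entries of $\Phi$ of degree $\le0$ vanish, so this is clear if $s_h=0$ or $d$ is odd. In the remaining case $\Phi$ restricts on $A(-h-2)^{b_{h+2}}$ to a matrix of linear forms, that is, to three alternating forms on $k^{b_{h+2}}$. We need a common isotropic subspace of dimension $s_h$. Now $b_{h+2}=a_{h+1}\ge3s_h-s_{h-1}$. For $s_h=1$ this is positive, and any line will do. For $s_h=2$ it is at least $4$, and three hyperplane sections of the Grassmannian of planes in $k^4$ have a common point. This proves the claim.

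The annihilator $L^\perp\subset G$ has rank $n+1$. Let $\Phi'$ be any alternating map for which $L$ is isotropic. It induces a map $L\to L^\perp$ whose maximal minors are, up to sign, among the Pfaffians of $\Phi'$.

Let $Z\subset\PP^2$ be general among the schemes of length $r$ whose Hilbert function has first difference $(s_0,\dots,s_h,0,\dots)$. Such schemes exist \cite{GMR}, and the minimal resolution of $I_Z$ has no generator and relation in the same degree (see e.g.\ \cite[\S2.1]{DV}). By \eqref{ab} the number of summands $A(-j)$ in $L^\perp$ minus the number in $L$ is $e_j-e_{j-1}$ for $j\le h$, it is $s_h-e_h$ for $j=h+1$, and it is $-s_h$ for $j=h+2$. These are also the differences of the Betti numbers of $I_Z$. So the Hilbert--Burch matrix of $Z$, padded with an identity matrix, is a map $L\to L^\perp$.

It follows that for general $\Phi'$ the minors define a scheme $Z'$ with the Hilbert function of $Z$, and that the Pfaffians define a form $F'$ vanishing on $(I_{Z'})_d$. The scheme $Z'$ imposes independent conditions in degree $d$ and is a limit of reduced schemes \cite{Fo}. Hence $F'\in\Sigma_r$. The maps $\Phi'$ form a vector space containing $\Phi$, so $F\in\Sigma_r$.
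\end{proof}

\section{The case $v\ge u+2$}

If $c=1$ then $V_r$ is the image of the vector bundle over $\PP(A_u)$ with fibers $(fA_v)^\perp$, so it is irreducible. In view of Proposition \ref{small} it remains to show that $V_r$ is reducible for $r\ge u+1$ and $c\ge2$. Note that $u\ge2$ and $h\ge u+1$.

Assume that $V_r$ is irreducible, and let $T$ be the Hilbert function of its general point. Then $T\ge T'$ for every Hilbert function $T'$ with $T'_u=r$. In particular $T$ has partition $\lambda^{(s_{\min})}$, and so $T_{u+1}\le r+s_{\min}$.

Suppose $c\ge3$. By \eqref{exists} the partition $\lambda^{(s_{\min}+1)}$ exists. We extend it to a Hilbert function $T'$ by keeping $s_j$ constant for $u\le j\le h$. Then $T'_{u+1}=r+s_{\min}+1$, which is a contradiction.

Suppose $c=2$. Extending the partition $(2)$ in the same way, we see that the general point of $V_r$ has $\dim I_{u+1}\le5$. On the other hand let $W\subset A_u$ be a general pencil. Among its $u^2$ base points there are $r$ which impose independent conditions on $A_u$. The sum of the corresponding evaluations has $I_u=W$, and so $\dim A_1I_u=6$. This is an open condition on forms with $T_u=r$, and again we have a contradiction.

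\section{The case $v=u+1$}

\subsection{Greedy strata with $s$ even}

\begin{propositions}\label{even}
If $s$ is even and $s_{\min}\le s\le K$ then the closure of $\Gor(\lambda^{(s)})$ is a component of $V_r$.
\end{propositions}

\begin{proof}
Consider a general point of the stratum. We have $b_{u+2}=0$ by \eqref{generic} and \eqref{parity}. If $b_j\ne0$ with $j\le u+1$ then $e_{j-1}>e_j\ge0$. For a greedy partition $e_i=0$ for $\sigma+2\le i\le u$, so $j\le\sigma+2$. Now apply Lemma \ref{tangent}.
\end{proof}

\subsection{Deforming the resolution}
For the Hilbert scheme of points in $\PP^2$, De Naeghel and Van den Bergh \cite{DV} showed that a generator of degree $i$ and a relation of degree $i+3$ allow the Hilbert function to go up by one in degree $i$ under deformation. We need a self-dual instance of this cancellation, with $i=u-1$. We obtain it from Pfaffian complexes of vector bundles, as in \cite{Wa}.

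For a vector bundle $\cE$ on $\PP^2$ write $\cE^\vee=\cE^*(-d-3)$. An exact sequence
\begin{equation}\label{four}
0\to\cO(-d-3)\to\cE^\vee\xrightarrow{\omega}\cE\to\cO\to0
\end{equation}
has a class $F\in H^2(\cO(-d-3))=A_d^*$. Let $\cN$ be the image of $\omega$. Then $\Ann(F)_j$ is the kernel of the composition $A_j\to H^1(\cN(j))\to H^2(\cO(j-d-3))$. Using Serre duality we obtain
\begin{equation}\label{ann}
\Ann(F)_j\cong H^0(\cE(j))\quad\text{if}\quad H^1(\cE(d-j))=H^2(\cE(d-j))=0 .
\end{equation}
The same description shows that the sheafification of the resolution (G2) of a form has this form as its class, up to a non-zero scalar.

\begin{propositions}\label{deform}
Let $c\in\{3,4\}$ with $c\le u$ and $u+c$ odd. Then $\Gor(c-1,1)$ lies in the closure of $\Gor(c)$.
\end{propositions}

\begin{proof}
Let $F\in\Gor(c-1,1)$ be general. The number $s=u+2-c$ is odd and at least $3$. By \S\ref{betti} the sheafification of $G$ is $\cG\oplus\cO(-u-2)$, where
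\[
\cG=\cO(-u+1)\oplus\cG',\qquad \cG'=\cO(-u)^{c-3}\oplus\cO(-u-1)^{s-c+3}.
\]
Accordingly $\Phi$ consists of an alternating map $\cG^\vee\to\cG$ and a column $\gamma:\cO(-u-2)\to\cG$. The entries of $\gamma$ are $s+1\ge4$ general forms of positive degree. So $\cE=\coker\gamma$ is a vector bundle of rank $s$.

The alternating map induces $\omega\in H^0(\Lambda^2\cE(d+3))$. In the resolution of $F$ we pass to the subcomplex with middle terms $\cE^\vee\oplus\cO(-u-2)\to\cG$, and then we divide out $\cO(-u-2)$ and its image. Both steps are quasi-isomorphisms. The result is an exact sequence \eqref{four} with class $F$.

Next we deform $\cE$. Let $\cT$ be the tangent bundle of $\PP^2$ and consider the Euler sequences
\begin{gather}
0\to\cO(-u-2)\to\cO(-u-1)^3\to\cT(-u-2)\to0,\label{euler1}\\
0\to\cT(-u-2)\to\cO(-u)^3\to\cO(-u+1)\to0.\label{euler2}
\end{gather}
The map $\gamma$ factors through the first arrow of \eqref{euler1}. This gives an exact sequence of vector bundles
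\begin{equation}\label{present}
0\to\cO(-u-1)^3\to\cB_0\oplus\cG'\to\cE\to0,\qquad \cB_0=\cT(-u-2)\oplus\cO(-u+1).
\end{equation}
Multiplying the extension class of \eqref{euler2} by a parameter $\theta$, we obtain a family $\cB_\theta$ with $\cB_\theta\cong\cO(-u)^3$ for $\theta\ne0$. Since $H^1(\cB_0(u+1))=0$, the first arrow of \eqref{present} extends over a neighborhood of $\theta=0$. Its cokernel is a family of vector bundles $\cE_\theta$ with $\cE_0=\cE$.

The sequence $0\to\cE(-u-2)\to\Lambda^2\cG\to\Lambda^2\cE\to0$ shows that
\[
H^1(\Lambda^2\cE(d+3))\subset H^2(\cE(u+2))=0 .
\]
Hence $\omega$ extends to a family of alternating maps $\omega_\theta:\cE_\theta^\vee\to\cE_\theta$. As $s$ is odd and $\omega$ has rank $s-1$ everywhere, the same holds for $\omega_\theta$ near $\theta=0$. Its kernel and cokernel are then line bundles, necessarily $\cO(-d-3)$ and $\cO$. After shrinking the base we have a family of sequences \eqref{four}, and thus a family of forms $F_\theta$ with $F_0=F$.

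For $\theta\ne0$ there is a resolution
\[
0\to\cO(-u-1)^3\to\cO(-u)^c\oplus\cO(-u-1)^{s-c+3}\to\cE_\theta\to0 .
\]
So \eqref{ann} gives $\Ann(F_\theta)_{u-1}=0$ and $\dim\Ann(F_\theta)_u=c$. That is, $F_\theta\in\Gor(c)$.
\end{proof}

\subsection{Conclusion}
By Proposition \ref{small} we may assume $r\ge2u+1$, or equivalently $c\le\frac12u(u-1)$.

If $c\ge u+1$ then $u\ge4$, $c\ge5$ and $s_{\min}=0$. By \eqref{exists} the partition $\lambda^{(2)}$ exists, and Proposition \ref{even} gives a component other than the main one.

Now let $c\le u$, so that $s_{\min}=u+1-c$. If $c\le2$ there is only one stratum. If $c\ge5$ then $\lambda^{(s)}$ exists for $s=s_{\min}+1$ and for $s=s_{\min}+2$. One of these values is even, so $V_r$ is reducible. If $c\in\{3,4\}$ there are two strata, with partitions $(c)$ and $(c-1,1)$, and the second has $s=u+2-c$. It gives a second component if $u+c$ is even (Proposition \ref{even}), and it lies in the main component if $u+c$ is odd (Proposition \ref{deform}). This proves Theorem \ref{main}(2).

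\section{The case $v=u$}

\subsection{Large corank}

\begin{propositions}\label{large}
If $u\ge4$, $c\ge u+1$ and $r\ge3u-2$ then $V_r$ is reducible.
\end{propositions}

\begin{proof}
The hypotheses say that $1\le c-u\le\frac12(u-3)(u-2)$. So there is a greedy partition $(\lambda_1,\lambda_2,\dots)$ of $c-u$ with $\lambda_1=\min(c-u,u-3)$. Put $\lambda_0=u$ and consider a general point of $\Gor(\lambda)$. We have
\[
s_u=1,\qquad e_{u+1}=2,\qquad e_u=u-1-\lambda_1\ge2 .
\]
Hence $b_{u+2}=a_{u+1}=0$. If $b_{u+1}\ne0$ then $\lambda_1<u-3$, so $\lambda_2=0$ and $u+1=\sigma+2$. If $b_j\ne0$ with $j\le u$ then $j\le\sigma+2$, as in Proposition \ref{even}. By Lemma \ref{tangent} the closure of $\Gor(\lambda)$ is a component. It is not the main one, since $s_{\min}=0$.
\end{proof}

\subsection{Translation into an inequality}
Assume $c\le u$. Let $\kappa(\lambda)$ be the codimension of $\Gor(\lambda)$ in $A_{2u}^*$. In Proposition \ref{dimgor} we substitute $s_u=u+1-\lambda_0$ and $s_{u-1}=u-\lambda_1$. Since $n_{2u}-3n_u=\frac12(u+1)(u-4)$ this gives
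\begin{equation}\label{codim}
\kappa(\lambda)=3c+\iota(\lambda)+\tfrac12\lambda_0(\lambda_0-5)+2\lambda_1(u+1-\lambda_0).
\end{equation}
The main component corresponds to $\lambda=(c)$ and has codimension $\binom{c+1}{2}$. This is also the codimension of the matrices of corank $\ge c$ among all symmetric matrices, so no component of $V_r$ has larger codimension. Therefore $V_r$ is reducible if and only if $\kappa(\lambda)\le\binom{c+1}2$ for some $\lambda\ne(c)$.

\begin{propositions}\label{threshold}
Such a partition exists if and only if $c\ge c_0(u)$.
\end{propositions}

\begin{proof}
Put
\[
\Gamma(m,j)=m(2u+3)+1+3(c-n_m)+\tfrac12j(j-5).
\]
Let $\lambda\ne(c)$, and write $\ell=\lambda_2+1$ and $N=\epsilon_0+2\epsilon_1$. Thus $\lambda_1=\ell+\epsilon_1$ and $\lambda_0=\ell+1+\epsilon_0+\epsilon_1$, with $\epsilon_0,\epsilon_1\ge0$. Expanding \eqref{codim} gives
\begin{equation}\label{expand}
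\kappa(\lambda)=\Gamma(\ell,N)+\epsilon_1\Bigl(2u-3\ell-3\epsilon_0-\tfrac72(\epsilon_1-1)\Bigr)+\sum_{i\ge1}\epsilon_i\lambda_{i+2}.
\end{equation}
In particular, if $m\ge1$ and $j=c-n_m\ge0$, the partition $(m+1+j,m,m-1,\dots,1)$ has codimension
\[
\Gamma(m,j)=m(2u+3)+1+\binom{j+1}2 .
\]
This is at most $\binom{c+1}2$ exactly when \eqref{star} holds. So the condition $c\ge c_0(u)$ is sufficient.

Conversely assume $c<c_0(u)$, that is,
\begin{equation}\label{fails}
\Gamma(m,c-n_m)>\binom{c+1}2\qquad\text{whenever } m\ge1 \text{ and } n_m\le c .
\end{equation}
Let $\lambda\ne(c)$. Then $c\ge3$, and the case $m=1$ of \eqref{fails} reads $2u\ge3c-6$. From $\lambda_0+\lambda_1+\lambda_2\le c\le\lambda_0+\lambda_1+\frac12\ell(\ell-1)$ we obtain
\[
N+3\ell\le c\le N+n_\ell ,
\]
with equality on the right if $\ell\le2$. Hence $2u\ge3\epsilon_0+6\epsilon_1+9\ell-6$, and the large bracket in \eqref{expand} is positive. It remains to show $\Gamma(\ell,N)>\binom{c+1}2$.

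Put $j=c-n_\ell\le N$. The function $j(j-5)$ is non-decreasing on the integers $\ge2$. So if $j=N$ or $j\ge2$ then $\Gamma(\ell,N)\ge\Gamma(\ell,j)$, and we are done by \eqref{fails}.

Otherwise $\ell\ge3$, $c\ge9$ and $j\le1$. Let $m$ be maximal with $n_m\le c-2$, and put $i=c-n_m$. Then $1\le m<\ell$ and $2\le i\le m+3$, so $\frac12i(i-5)\le n_m\le c-2$. Furthermore
\[
\tfrac12N(N-5)\ge-3,\qquad n_\ell-n_m\le(\ell-m)(\ell+1),\qquad 2u-3\ell\ge2c-6 .
\]
We find
\[
\Gamma(\ell,N)-\Gamma(m,i)\ge(\ell-m)(2u-3\ell)-3-(c-2)\ge c-7>0,
\]
and we conclude by \eqref{fails} again.
\end{proof}

\subsection{Conclusion}
By Proposition \ref{small} we may assume $r\ge3u-2$. If $c\le u$ then Theorem \ref{main}(3) is Proposition \ref{threshold}. If $c\ge u+1$ then $n_u\ge4u-1$, so $u=1$ or $u\ge4$. For $u=1$ we have $c=2<c_0(1)$ and there is a single stratum. For $u\ge4$ we have $c_0(u)\le u+1\le c$, and $V_r$ is reducible by Proposition \ref{large}. The proof of Theorem \ref{main} is complete.

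\begin{proof}[Proof of Proposition \ref{prime}]
Here $c\le u$, so $V_r$ is irreducible of codimension $\binom{c+1}2$. An ideal of minors of a symmetric matrix which has the generic height is perfect \cite{Ku}. Hence $V_r$ is Cohen--Macaulay. On $\Gor(c)$ we have $\sigma=u$, so $V_r$ is generically smooth by Lemma \ref{tangent}. Therefore it is reduced.
\end{proof}

\section{The dimension for $u<v$}

In this section we prove Theorem \ref{dimension}. Put $M=\max(0,\psi(K))$. The function $\psi$ is convex and $\psi(0)=0$, so $\psi(s)\le M$ for $0\le s\le K$. Recall that every $T$ with $T_u=r$ has $s=s_u\le K$.

\subsection{The formats with $v\ge u+2$}
Here $h\ge u+1$. By Proposition \ref{dimgor}, extending $\lambda^{(s_{\min})}$ by $s_j=0$ for $u<j\le h$ gives a stratum of dimension $3r$. Extending $\lambda^{(K)}$ by $s_j=K$ gives one of dimension $3r+\psi(K)$. So $\dim V_r\ge3r+M$.

For the upper bound let $T$ be arbitrary with $T_u=r$. Put $\nu_j=e_j$ for $u<j\le h$ and $\nu_{h+1}=s_h$. These are non-negative integers with sum $s$, and Proposition \ref{dimgor} becomes
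\begin{equation}\label{excess}
\dim\Gor(T)-3r=-\iota(\lambda)+\sum_{j=u+1}^{h+1}\nu_j\bigl(3(j-u-1)-\varphi_{j-2}\bigr)+\mu .
\end{equation}
We may assume $s\ge1$. The coefficient of $\nu_{u+1}$ is $-\lambda_1\le0$. For $j\ge u+2$ we have $\varphi_{j-2}\ge j-1-s$, so the coefficient of $\nu_j$ is at most $w_j=2j-3u-2+s$. Write $\nu=\nu_{h+1}$ and $\nu'=\nu_h$.

\medskip\noindent\textbf{Case 1.} $d$ is odd. Then $\mu\le\frac12\nu(s-1)$ and $w_{h+1}+\frac12(s-1)=\psi(s)/s$. So \eqref{excess} is at most $\sum_j\nu_j\max(0,\psi(s)/s)\le M$.

\medskip\noindent\textbf{Case 2.} $d$ is even and $h\ge u+2$. Then
\[
\mu=\tfrac12(\nu+\nu')(\nu+\nu'-3)+\tfrac12\nu'(3-\nu')\le\tfrac12(\nu+\nu')(s-3)+\nu' .
\]
We have $w_{h+1}+\frac12(s-3)=\psi(s)/s$, $w_h=w_{h+1}-2$, and $w_j\le w_{h+1}-4$ for $j<h$. So the estimate of Case 1 holds again.

\medskip\noindent\textbf{Case 3.} $v=u+2$. Now $s=\nu+\nu'$ and $u=s+\epsilon_0+\lambda_1$. The right hand side of \eqref{excess} equals $\Theta-\iota(\lambda)$, where
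\[
\Theta=\psi(\nu)+\nu'(2\nu-\lambda_1)=\psi(s)+\epsilon_0\nu'-\tfrac12\nu'(\nu'+1).
\]
If $\epsilon_0\le1$ then $\Theta\le\psi(s)\le M$. So let $\epsilon_0\ge2$. For fixed $\lambda$ the number $\Theta$ is maximal at $\nu'=\min(s,\epsilon_0-1)$, and we may assume that $\nu'$ has this value. If $\lambda_1\ge2\nu$ then $\Theta\le\psi(\nu)\le M$.

Otherwise $\nu>0$, so $\nu'=\epsilon_0-1$ and $\Theta=\psi(s)+\binom{\epsilon_0}2$. Put $\delta=\lfloor\epsilon_0/2\rfloor\ge1$. Then
\[
c\le n_{\lambda_1}+\epsilon_0\le n_{\lambda_1+\epsilon_0-\delta}=n_{u-s-\delta},
\]
so $s+\delta\le K$. Using $2\nu\ge\lambda_1+1$ we get
\[
\psi(s+\delta)-\psi(s)=\delta\bigl(2s-\epsilon_0-\lambda_1+\tfrac12(3\delta+1)\bigr)\ge\delta(\epsilon_0+1)\ge\binom{\epsilon_0}2 .
\]
Hence $\Theta\le\psi(s+\delta)\le M$.

\subsection{The formats with $v=u+1$}
Proposition \ref{dimgor} gives $\dim\Gor(\lambda)=3r+\Theta(\lambda)$ with
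\[
\Theta(\lambda)=\binom s2-s\lambda_1-\iota(\lambda)=\psi(s)+s\epsilon_0-\iota(\lambda).
\]
We have $\Theta(\lambda^{(s_{\min})})\ge0$ and $\Theta(\lambda^{(K)})\ge\psi(K)$. The other numbers in Theorem \ref{dimension}(2) are the values of $\Theta$ on the partitions $(m+1+j,m,\dots,1)$. So it suffices to show that a partition which maximizes $\Theta$ and has $\Theta(\lambda)>M$ is of this form. For such a partition $\epsilon_0\ge1$ and $s>2\lambda_1$.

If $\epsilon_{i-1}\ge1$ for some $i\ge3$, we move one unit from $\lambda_0$ to $\lambda_i$. This changes $\Theta$ by
\[
s-\lambda_1+\lambda_2-\epsilon_{i-2}+\lambda_{i+1}-\lambda_{i+2}\ge s-2\lambda_1>0,
\]
which is impossible. So $(\lambda_2,\lambda_3,\dots)$ decreases to zero in steps of one.

If $\epsilon_1\ge1$, we move one unit from $\lambda_1$ to $\lambda_0$. This changes $\Theta$ by $\lambda_1-2\lambda_2+\lambda_3>0$, which is again impossible. Thus $\lambda$ has the required form.

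\section{A non-reduced component}

In this section we prove Theorem \ref{nonreduced}, and we keep its notation. Note that $\alpha\ge4$ and $\beta+2\le h$.

\subsection{Two strata of the same dimension}
Let $f,g,w$ be a regular sequence of degrees $\alpha,\beta,v$. The ideal $I^0=(f,g,w)$ is the annihilator of a form $F^0$ of degree $\alpha+\beta+v-3=d$. Its Hilbert function $T^0$ has $T^0_u=r-1$. Put
\[
T=T^0+t^\beta+\cdots+t^{d-\beta},\qquad T'=T^0+t^\alpha+\cdots+t^{d-\alpha}.
\]
Then $T_u=T'_u=r$. By Lemma \ref{point} the form $F^0+p^d$ lies in $\Gor(T')$ if $f(p)\ne0$, and in $\Gor(T)$ if $f(p)=0$ and $g(p)\ne0$.

\begin{lemmas}
The strata $\Gor(T)$ and $\Gor(T')$ have the same dimension $D$.
\end{lemmas}

\begin{proof}
Raising $s_i$ by one, for $2\le i\le h-2$, changes the expression in Proposition \ref{dimgor} by $2+e_{i+2}-e_{i-1}$. For $T^0$ we have $e_{\alpha-1}=-1$, $e_{\alpha+2}=e_{\beta-1}=0$ and $e_{\beta+2}=1$. So both strata have dimension $\dim\Gor(T^0)+3$.
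\end{proof}

\begin{propositions}\label{component}
The closures of $\Gor(T)$ and $\Gor(T')$ are components of $V_r$.
\end{propositions}

\begin{proof}
Let $p$ be a point of either kind, and put $I=\Ann(F^0+p^d)$ and $J=I^0\cap I_p$. Write $I_p=(l_1,l_2)$. After changing $g$ and $w$ by multiples of generators of lower degree we have
\[
J=\begin{cases}(fl_1,fl_2,g,w)&\text{if }f(p)\ne0,\\ (f,gl_1,gl_2,w)&\text{if }f(p)=0,\ g(p)\ne0.\end{cases}
\]
In both cases $w$ has degree $v$ and the other generators have degree $\le u$. Together with Lemma \ref{point} this gives
\[
(J^2)_d=J_uJ_v=I_uI_v .
\]

If $f(p)\ne0$ then $I$ agrees with $J$ in degrees $\le d-\alpha$, and $I_\alpha=0$. Hence $(I^2)_d=(J^2)_d$, and $\overline{\Gor(T')}$ is a component by Lemma \ref{tangent}.

Now let $f(p)=0$ and $g(p)\ne0$, and put $F=F^0+p^d$. Then $I$ agrees with $J$ in degrees $\le d-\beta$, and $I_i=fA_{i-\alpha}$ for $i<\beta$. Hence
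\[
(I^2)_d=(J^2)_d+fI_{d-\alpha}.
\]
We have $\dim I_{d-\alpha}=\dim I^0_{d-\alpha}=\dim J_{d-\alpha}+1$ and $fJ_{d-\alpha}\subset(J^2)_d$. So the tangent space of $V_r$ at $F$ has dimension at most $D+1$.

Suppose $\overline{\Gor(T)}$ is not a component. Then it lies in a component of dimension at least $D+1$. So $V_r$ is smooth at $F$, and no other component passes through $F$. But moving $p$ off the curve $f=0$ shows that $F$ lies on the $D$-dimensional component $\overline{\Gor(T')}$. This is a contradiction.
\end{proof}

\subsection{An extra tangent vector}
By Lemma \ref{tangent}(1) and Proposition \ref{component}, the following statement finishes the proof of Theorem \ref{nonreduced}.

\begin{propositions}
For a general point of $\Gor(T)$ we have $I_uI_v\ne(I^2)_d$.
\end{propositions}

\begin{proof}
From the definition of $T$ we compute
\[
\sum_j(a_j-b_j)t^j=t^\alpha+2t^{\beta+1}+t^v+t^{d+1-\beta}-t^{\beta+2}-t^{u+3}-2t^{d+2-\beta}-t^{d+3-\alpha}.
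\]
The only possible cancellation occurs for $v=u+3$. In that case $2v=d+3$, and $a_v=1$ because $G$ has odd rank. So by \eqref{generic} the module $G$ has a basis $X_1,\dots,X_5$ of degrees
\[
\alpha,\quad\beta+1,\quad\beta+1,\quad v,\quad d+1-\beta .
\]
The last degree is the largest, and it exceeds $v$. The entry $\Phi_{5j}$ has degree $\beta+2-\deg X_j$. Thus $\Phi_{54}=\Phi_{55}=0$, while $\Phi_{52}$ and $\Phi_{53}$ are linear forms. Let $q\ne0$ be a common zero of these two.

Define a linear form $\eta$ on $(S^2G)_d$ by taking the coefficient of $X_1X_5$ and evaluating it at $q$. This coefficient has degree $\beta-\alpha-1\ge0$, so $\eta\ne0$.

By (G4) the kernel of $(S^2G)_d\to(I^2)_d$ is spanned by multiples of the elements
\[
X_i\sum_l\Phi_{lj}X_l\qquad\text{with }\deg X_j\ge\deg X_i+3 .
\]
The degree condition excludes $i=5$ and $j=1$. So $X_1X_5$ occurs in such an element only for $i=1$, and then its coefficient is $\Phi_{5j}$ with $j\ge2$, which vanishes at $q$. Therefore $\eta$ descends to a non-zero linear form on $(I^2)_d$.

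Since $\deg X_5>v$, the space $I_uI_v$ is the image of elements which do not involve $X_5$. So $\eta$ vanishes on it.
\end{proof}

\appendix
\section{The reducible ranks for small $u$}\label{table}

The table lists the values of $r$ for which $V_r(u,v)$ is reducible, according to Theorem \ref{main}. For $u=1$ there are none.
\[
\begin{array}{c|c|c|c|c}
u&n_u&v=u&v=u+1&v\ge u+2\\\hline
2&6&\text{none}&\text{none}&3,4\\
3&10&\text{none}&7&4,\dots,8\\
4&15&10&9,10,11&5,\dots,13\\
5&21&13,14,15&11,\dots,16\text{ and }18&6,\dots,19\\
6&28&16,\dots,21&13,\dots,24&7,\dots,26\\
7&36&19,\dots,29&15,\dots,31\text{ and }33&8,\dots,34\\
8&45&22,\dots,37&17,\dots,41&9,\dots,43
\end{array}
\]

\end{document}
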